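\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\beps}{\bar{\varepsilon}}
\newcommand{\bphi}{\bar{\varphi}}

\begin{document}

\title{Affine structures and perfectness for exceptional adjoint crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
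We determine the Kirillov--Reshetikhin crystals $B^{r,s}$ at the adjoint node $r$ in types
$E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, and $E_6^{(2)}$ for all $s\ge 1$. One explicit
rule on Lakshmibai--Seshadri paths gives the $0$-arrows in all five types, and no Dynkin diagram
automorphism is needed. As applications, we prove the conjecture of Jones and Schilling on $B^{1,s}$
of type $E_7^{(1)}$, and we show that all of these crystals are perfect of level $s$. It follows
that every affine type has a perfect crystal of every level.
\end{abstract}


\maketitle

\section{Introduction}\label{s:intro}

Benkart, Frenkel, Kang, and Lee~\cite{BFKL} constructed a perfect crystal of level $1$ on
$B(0)\oplus B(\theta)$ in every affine type. For the types considered here, $\theta$ is the highest
root in the untwisted case and the highest short root in the twisted case. The analogues of higher
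level, whose general study was proposed by Kodera~\cite{Kod}, have the classical decomposition
\begin{equation}\label{eq:decomp}
  \B_s=\bigoplus_{k=0}^s B(k\theta).
\end{equation}
In the exceptional types they are the Kirillov--Reshetikhin (KR) crystals $B^{r,s}$, where $r$ is
the adjoint node, that is, the node adjacent to $0$. These crystals exist by~\cite{KMN2}, and
\cite[Theorem 6.1]{KMOY} shows that~\eqref{eq:decomp} determines them. Neither result says what the
$0$-arrows are. The $0$-arrows were found for $G_2^{(1)}$ by Yamane~\cite{Yam}, for $D_4^{(3)}$ by
Kashiwara, Misra, Okado, and Yamada~\cite{KMOY}, and for $E_6^{(1)}$ by Jones and
Schilling~\cite{JS}. The last construction relies on a diagram automorphism of order three. Jones
and Schilling conjectured a description for $E_7^{(1)}$, observed that $E_8^{(1)}$ calls for a
different method, and left perfectness open.

In this paper, we give the $0$-arrows of $B^{r,s}$ for all $s\ge1$ in the types
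\begin{equation}\label{eq:types}
  E_6^{(1)},\quad E_7^{(1)},\quad E_8^{(1)},\quad F_4^{(1)},\quad E_6^{(2)}
\end{equation}
by a single rule, together with closed formulas for $\varepsilon_0$ and $\varphi_0$
(Theorem~\ref{t:main}). From this rule we deduce the conjecture of Jones and Schilling
(Theorem~\ref{t:E7}). We also prove that $B^{r,s}$ is perfect of level $s$ and find its minimal
nodes (Theorem~\ref{t:perfect}), which confirms \cite[Conjecture 2.1]{HKOTT} on perfectness for
these crystals.

In nonexceptional types, all KR crystals have combinatorial models and the perfect ones have been
identified~\cite{Sch,FOS09,FOS10}. For $s=1$ there are models that cover the exceptional
types~\cite{HN,LNSSS}. For general $s$, the work on the types~\eqref{eq:types} that followed~\cite{JS}
has produced models at the nodes in the orbit of $0$, where the crystal is classically irreducible.
These are due to Biswal and Scrimshaw~\cite{BS7}, to Jang~\cite{Jang}, and, in uniform form, to Jang
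and Scrimshaw~\cite{JaS}. Hiroshima~\cite{Hir} proved perfectness at these nodes for $E_6^{(1)}$ and
$E_7^{(1)}$. The types $E_8^{(1)}$, $F_4^{(1)}$, and $E_6^{(2)}$ have no such node, and to our
knowledge no family of perfect crystals of all levels was known for them.

As in~\cite{Sch,JS}, we work with nodes that are highest weight for a subdiagram. Ours is the set $J$
of classical nodes other than $r$. We label the $J$-highest weight nodes of $\B_s$ by eight
nonnegative integers, independently of the type (Proposition~\ref{p:hw}). The operator $f_0$ fixes
two of them. We then prove that it must act on the other six exactly as it does in the $D_4^{(3)}$
crystal (Proposition~\ref{p:rigid}). The piecewise linear expressions in our rule are therefore
those of~\cite{KMOY}. What is new is the labeling, and the fact that these expressions govern all of
the types~\eqref{eq:types}. Our arguments use no computer calculations.

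Section~\ref{s:paths} treats the classical crystals. Section~\ref{s:affine} contains the affine
structure and the proof of the conjecture for $E_7^{(1)}$. Perfectness is proved in
Section~\ref{s:perfect}, and Section~\ref{s:outlook} lists some remaining questions. The formulas that
we need from~\cite{KMOY} are recalled in Appendix~\ref{s:appendix}.

\section{A path model for the classical crystals}\label{s:paths}

After fixing notation in Section~\ref{ss:notation} and recalling the path model in
Section~\ref{ss:LS}, we decompose $\B_s$ into $J$-components in Section~\ref{ss:hw}.

\subsection{Crystals and root data}\label{ss:notation}

Fix one of the types~\eqref{eq:types}, with classical index set $I$ and affine index set
$\widetilde I=I\cup\{0\}$. In type $E$ we use Bourbaki's labeling. In types $F_4^{(1)}$ and
$E_6^{(2)}$ the nodes $0,1,2,3,4$ lie on a line, and $\alpha_1,\alpha_2$ are long in the first case
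and short in the second. Let $W$ be the finite Weyl group and let $\omega_i$ be the classical
fundamental weights. We identify affine weights of level $0$ with classical weights, so that
$\alpha_0=-\theta$ and $\alpha_0^\vee$ acts as $-\theta^\vee$. Write
$\theta^\vee=\sum_{i\in I}a_i^\vee\alpha_i^\vee$ and $(t)_+=\max(t,0)$.

A crystal has operators $e_i,f_i$, which take the value $\zero$ where they are undefined, and string
lengths $\varepsilon_i,\varphi_i$. They satisfy $\wt(f_ib)=\wt(b)-\alpha_i$ and
$\wt_i(b):=\inner{\wt(b)}{\alpha_i^\vee}=\varphi_i(b)-\varepsilon_i(b)$. A crystal is \emph{regular}
if its restriction to any two colors is a disjoint union of highest weight crystals of the
corresponding finite type of rank two. Crystals of finite-dimensional modules are regular. In a
regular crystal the following hold (see~\cite{Ste}).
\begin{enumerate}
\item[(C1)] If $i\ne j$ are not adjacent, then $e_i,f_i$ preserve $\varepsilon_j,\varphi_j$ and
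commute with $e_j,f_j$.
\item[(C2)] If $i,j$ are joined by a simple bond and $f_ib\neq\zero$, then
$\varphi_j(f_ib)\ge\varphi_j(b)$ and $\varepsilon_j(f_ib)\le\varepsilon_j(b)$.
\end{enumerate}

The adjoint node $r$ has exactly one neighbor $r'$ in $I$, and it is joined to both $0$ and $r'$ by
simple bonds. We have $\theta=\omega_r$ and $a_r^\vee=2$. Put
\[
  J=I\setminus\{r\},\qquad K=I\setminus\{r,r'\},\qquad \alpha=\alpha_r,\qquad \beta=\alpha_{r'},
  \qquad R=W\theta .
\]
The set $R$ consists of the roots having the length of $\theta$, and it contains $\alpha$ and
$\beta$. The subdiagram $J$ is connected. Let $\eta$ be the $J$-dominant root in $R$ that is supported
on $J$, and let $\zeta=\theta-2\alpha-\beta$. Table~\ref{tab:data} shows that
$\theta,\alpha,\eta,\zeta$ are linearly independent.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\caption{Root data}\label{tab:data}
\begin{tabular}{|c|c|c|c|l|l|}
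\hline
Type & $r$ & $r'$ & Type of $J$ & $\eta$ & $\zeta$\\ \hline\hline
$E_6^{(1)}$ & 2 & 4 & $A_5$ & $\omega_1+\omega_6-\omega_2$ & $\omega_3+\omega_5-2\omega_2$\\ \hline
$E_7^{(1)}$ & 1 & 3 & $D_6$ & $\omega_6-\omega_1$ & $\omega_4-2\omega_1$\\ \hline
$E_8^{(1)}$ & 8 & 7 & $E_7$ & $\omega_1-\omega_8$ & $\omega_6-2\omega_8$\\ \hline
$F_4^{(1)}$ & 1 & 2 & $C_3$ & $2\omega_4-\omega_1$ & $2\omega_3-2\omega_1$\\ \hline
$E_6^{(2)}$ & 1 & 2 & $B_3$ & $\omega_4-\omega_1$ & $\omega_3-2\omega_1$\\ \hline
\end{tabular}
\end{table}

The \emph{shape} of a root is the pair formed by its coefficients of $\alpha$ and $\beta$. The nonzero
shapes of positive roots in $R$ are $(1,0)$, $(0,1)$, $(1,1)$, $(1,2)$, $(1,3)$, and $(2,3)$. Two
roots of equal length whose coefficients outside a subdiagram agree, and are not all zero, are
conjugate under the Weyl group of that subdiagram \cite[Lemma 1]{ABS}. This gives two facts, which can
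also be read from tables of roots.
\begin{enumerate}
\item[(D1)] The $J$-dominant elements of $R$ are $-\theta$, $-\alpha$, $\eta$, $\theta-\alpha$,
$\theta$.
\item[(D2)] The $K$-dominant positive elements of $R$ with nonzero shape are $\alpha$, $\eta$,
$\eta+\alpha$, $\zeta+\alpha$, $\theta-\alpha$, $\theta$. There is one of each shape, in the order
above.
\end{enumerate}
The longest element $w_J$ of the Weyl group of $J$ satisfies
\begin{equation}\label{eq:wJ}
  w_J\theta=\theta,\qquad w_J\alpha=\theta-\alpha,\qquad w_J\eta=-\eta,\qquad w_J\zeta=-\zeta .
\end{equation}
The second equality follows from (D1), since $w_J\alpha$ is $J$-dominant. For the last one, note that
$-w_J\beta$ is a simple root that pairs to $-1$ with $\alpha^\vee$, so it equals $\beta$.

\subsection{Lakshmibai--Seshadri paths}\label{ss:LS}

Order $R$ by the transitive closure of the relations $\gamma\prec s_\kappa\gamma$, where $\kappa$ is a
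positive root with $\inner{\gamma}{\kappa^\vee}<0$. This is the opposite of Bruhat order. It has
minimum $-\theta$ and maximum $\theta$, and it is graded by the length $\ell(\gamma)$ of the shortest
$w\in W$ with $w\theta=\gamma$. If $\gamma\preceq\gamma'$, then $\gamma'-\gamma$ is a nonnegative
combination of simple roots. The \emph{multiplicity} of a cover $\gamma\lessdot s_\kappa\gamma$ is
$|\inner{\gamma}{\kappa^\vee}|$.

Let $\delta_1\prec\dots\prec\delta_N$ be elements of $R$ and let $c_1,\dots,c_N$ be positive rational
numbers with sum $k$. We write $\pi=\delta_1^{c_1}\cdots\delta_N^{c_N}$ for the path $\pi(t)$,
$0\le t\le k$, that starts at $0$ and moves with velocity $\delta_j$ for time $c_j$, for
$j=1,\dots,N$ in turn. Factors with exponent $0$ are ignored. The $\delta_j$ are the
\emph{directions} of $\pi$, and the numbers $t_j=c_1+\dots+c_j$ are its \emph{breakpoints}. The path is
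a \emph{Lakshmibai--Seshadri (LS) path} if for each $j<N$ there is a saturated chain from $\delta_j$ to
$\delta_{j+1}$ in which $t_j$ times the multiplicity of every cover is an integer.

These paths form the crystal $B(k\theta)$, with $\wt(\pi)=\pi(k)$ \cite{Lit94,Kas96}. To describe the
operators, let $M$ be the minimum of $H_i(t)=\inner{\pi(t)}{\alpha_i^\vee}$. Then
$\varepsilon_i(\pi)=-M$ and $\varphi_i(\pi)=H_i(k)-M$. If $\varphi_i(\pi)>0$, let $t'$ be the last time
at which $H_i=M$, and let $t''$ be the first later time at which $H_i=M+1$. The operator $f_i$ applies
$s_i$ to the directions on $[t',t'']$. The dual path
$\pi^*=(-\delta_N)^{c_N}\cdots(-\delta_1)^{c_1}$ again lies in $B(k\theta)$. The involution $*$ negates
weights and interchanges $e_i$ with $f_i$ \cite[Section 2]{Lit95}.

The following description of the covers is standard.

\begin{lemma}\label{l:covers}
A cover in $R$ between roots of the same sign is given by a simple reflection. The elements covering
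$-\alpha$ are $\alpha$, with multiplicity $2$, and $\beta$, with multiplicity $1$.
\end{lemma}

\begin{proof}
Let $\hgt(\gamma)$ be the height of $\gamma^\vee$ in type $F_4^{(1)}$, and the height of $\gamma$ in the
other types. We are thus measuring short roots, or roots of a simply-laced system. A simple reflection
$s_i$ that moves $\gamma\in R$ therefore changes $\hgt(\gamma)$ by $1$, except that the change is $2$
when $\gamma=\pm\alpha_i$. By induction on $\ell$, the sum $\ell(\gamma)+\hgt(\gamma)$ equals
$\hgt(\theta)$ for positive $\gamma$ and $\hgt(\theta)-1$ for negative $\gamma$. So a cover
$\gamma\lessdot s_\kappa\gamma$ between roots of the same sign raises $\hgt$ by $1$, and $\kappa$ is
simple. Any other cover raises $\hgt$ from $-1$ to $1$. In particular, an element covering $-\alpha$
is a simple root $\alpha_j$ such that $\alpha+\alpha_j$ is a multiple of a root. This leaves
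$\alpha=s_\alpha(-\alpha)$ and $\beta=s_{\alpha+\beta}(-\alpha)$.
\end{proof}

\subsection{The $J$-highest weight nodes}\label{ss:hw}

\begin{definition}\label{d:nodes}
For $l\ge0$, let $\Omega_l$ be the set of tuples $x=(z,p,u,h,v,q)$ of nonnegative integers with sum
$l$. Let $m=(m_1,m_2)\in\Z_{\ge0}^2$ satisfy $l=s-m_1-2m_2\ge0$. For $x\in\Omega_l$, put
$g=\min(h,m_1)$ and
\begin{equation}\label{eq:path}
  x_m^+=(-\theta)^{q}\,(-\alpha)^{v+m_2+(h+g)/2}\,\alpha^{(h-g)/2}\,\eta^{m_1-g}\,
  (\eta+\alpha)^{g}\,(\zeta+\alpha)^{m_2}\,(\theta-\alpha)^{u}\,\theta^{p}.
\end{equation}
\end{definition}

The exponents in~\eqref{eq:path} sum to $s-z$, at most one of $\alpha$ and $\eta$ occurs, and
\begin{equation}\label{eq:wt}
  \wt(x_m^+)=(p-q+u)\,\theta-(u+v)\,\alpha+m_1\eta+m_2\zeta .
\end{equation}
We will often use the slopes of $H_r$ and $H_{r'}$ along the eight directions:
\begin{equation}\label{eq:slopes}
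\begin{array}{c|cccccccc}
\gamma & -\theta & -\alpha & \alpha & \eta & \eta+\alpha & \zeta+\alpha & \theta-\alpha & \theta\\ \hline
\inner{\gamma}{\alpha^\vee} & -1 & -2 & 2 & -1 & 1 & 0 & -1 & 1\\
\inner{\gamma}{\beta^\vee} & 0 & 1 & -1 & 0 & -1 & -1 & 1 & 0
\end{array}
\end{equation}

\begin{proposition}\label{p:hw}
The map $(m,x)\mapsto x_m^+$ is a bijection onto the set of $J$-highest weight nodes of $\B_s$. The node
$x_m^+$ lies in $B((s-z)\theta)$.
\end{proposition}

\begin{proof}
An LS path $\pi$ is $J$-highest weight if and only if $\pi(t)$ is $J$-dominant for all $t$. We first
show that such a path uses only the directions in~\eqref{eq:slopes}.

Since $\theta$ is orthogonal to the roots of $J$, the first direction other than $-\theta$ is
$J$-dominant. By (D1) and Lemma~\ref{l:covers}, every direction other than $-\theta$ and $-\alpha$ is
then a positive root with nonzero shape. By (D2), it suffices to prove that all directions are
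$K$-dominant.

Suppose that $\gamma$ is the first direction that is not, and choose $i\in K$ with
$\inner{\gamma}{\alpha_i^\vee}<0$. Then $\inner{\theta-\gamma}{\alpha_i^\vee}>0$, so $\alpha_i$ occurs
in $\theta-\gamma$. Because $H_i\ge0$, some earlier direction $\gamma'$ has
$\inner{\gamma'}{\alpha_i^\vee}>0$. It must be $\eta$, $\eta+\alpha$, or $\zeta+\alpha$. As
$\gamma'\prec\gamma$, the root $\alpha_i$ also occurs in $\theta-\gamma'$. This rules out
$\zeta+\alpha=\theta-\alpha-\beta$. In the other two cases, $\inner{\alpha_i}{\eta^\vee}>0$ and
$\alpha_i$ occurs in $\theta-\eta-2\alpha$, which is a nonnegative combination of the $\alpha_j$ with
$j\in J$. Since $\eta$ is $J$-dominant, we get $\inner{\theta-\eta-2\alpha}{\eta^\vee}>0$. But this
pairing equals $0-2+2=0$, a contradiction.

Next we find the LS paths that use only these directions. The roots $\alpha$ and $\eta$ are
incomparable, as their shapes show. Otherwise the eight directions increase from left to right
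in~\eqref{eq:slopes}. Indeed, $\eta=s_{\eta+\alpha}(-\alpha)$ and
$\eta+\alpha=s_\eta\alpha=s_\alpha\eta$. The root $s_\beta(\eta+\alpha)$ has shape $(1,2)$, so it lies
weakly below its $K$-dominant conjugate $\zeta+\alpha$. Finally,
$s_\beta(\zeta+\alpha)=\theta-\alpha$.

We claim that a saturated chain joining two of the eight directions contains a cover of multiplicity
$1$, unless it is the chain $-\alpha\lessdot\alpha$. We use Lemma~\ref{l:covers}. A chain from
$-\theta$ begins with $s_\alpha$, which has multiplicity $1$. A chain between two of the positive
directions changes the shape, so it contains a cover between positive roots given by $s_\alpha$ or
$s_\beta$. This cover has multiplicity $1$ because $\alpha,\beta\in R$. A chain from $-\alpha$ either
begins with $-\alpha\lessdot\beta$ or passes through $\alpha$. This proves the claim.

Consequently, all breakpoints are integers, except that one between $-\alpha$ and $\alpha$ may lie in
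$\frac12\Z$. The LS paths in question are thus exactly the paths
\[
  (-\theta)^{q}\,(-\alpha)^{c}\,\alpha^{y}\,\eta^{y'}\,(\eta+\alpha)^{g}\,(\zeta+\alpha)^{m_2}\,
  (\theta-\alpha)^{u}\,\theta^{p}
\]
in which $yy'=0$, the numbers $2y$ and $c-y$ are integers, and all exponents other than $c,y$ are
integers. All of these directions are $K$-dominant. By~\eqref{eq:slopes}, such a path is therefore
$J$-highest weight if and only if $v:=c-y-g-m_2\ge0$. Put $h=2y+g$ and $m_1=y'+g$. The condition
$yy'=0$ becomes $g=\min(h,m_1)$, and we obtain each path~\eqref{eq:path} exactly once.
\end{proof}

\begin{example}
In type $E_8$, the proposition splits $B(2\theta)$ into $22$ components of type $E_7$. Their sizes add
up to
$6\cdot1+6\cdot56+3\cdot1463+3\cdot133+2\cdot6480+7371+1539=27000$, the size of $B(2\theta)$.
\end{example}

Let $x_m^-$ be the $J$-lowest weight node in the $J$-component of $x_m^+$. We write $[p\to u]x$ for the
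tuple obtained from $x$ by lowering $p$ by one and raising $u$ by one. It is $\zero$ if $p=0$. We use the
same notation for the other coordinates, and we set $\zero^\pm=\zero$. Define
\[
  Fx=\begin{cases}[h\to v]x&\text{if }h>u,\\ [p\to u]x&\text{if }h\le u,\end{cases}
  \qquad
  Ex=\begin{cases}[h\to u]x&\text{if }h>v,\\ [q\to v]x&\text{if }h\le v,\end{cases}
\]
and
\[
  X(x)=p+(h-u)_+,\quad Y(x)=q+(h-v)_+,\quad n(x)=u+v,\quad w(x)=2(p-q)+u-v .
\]
Thus $Fx\ne\zero$ if and only if $X(x)>0$, and $Ex\neq\zero$ if and only if $Y(x)>0$. Both $F$ and $E$
raise $n$ by one. By~\eqref{eq:wt}, every node $b$ in the $J$-component of $x_m^+$ has
$\inner{\wt(b)}{\theta^\vee}=w(x)$.

\begin{lemma}\label{l:operators}
For all $m$ and $x$, we have
\begin{align}
  f_r(x_m^+)&=(Fx)_m^+, & \varphi_r(x_m^+)&=X(x), & \varphi_r\bigl(f_{r'}^{\,n(x)}x_m^+\bigr)&=p+h,
  \label{eq:plus}\\
  e_r(x_m^-)&=(Ex)_m^-, & \varepsilon_r(x_m^-)&=Y(x), &
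  \varepsilon_r\bigl(e_{r'}^{\,n(x)}x_m^-\bigr)&=q+h. \label{eq:minus}
\end{align}
\end{lemma}

\begin{proof}
Along $x_m^+$, the function $H_r$ first falls, then rises by $h$, stays constant, falls by $u$, and rises
by $p$. Hence $\varphi_r(x_m^+)=X(x)$. If $h\le u$, then the last minimum is at the start of the factor
$\theta^p$, and $f_r$ turns $\theta^1$ into $(\theta-\alpha)^1$ provided that $p>0$. If $h>u$, then the
last minimum is at the start of the first rise. In this case $f_r$ turns $\alpha^{1/2}$ into
$(-\alpha)^{1/2}$ when $h>m_1$, and it turns $(\eta+\alpha)^1$ into $\eta^1$ when $h\le m_1$. Both
changes amount to $[h\to v]$ in~\eqref{eq:path}.

The function $H_{r'}$ rises from $0$, falls to $v$, and then rises by $u$. So $f_{r'}^{\,u+v}$ reflects
the first $v$ units of the direction $-\alpha$ and the whole factor $(\theta-\alpha)^u$. The result is
\[
  (-\theta)^{q}\,(-\alpha-\beta)^v\,(-\alpha)^{m_2+(h+g)/2}\,\alpha^{(h-g)/2}\,\eta^{m_1-g}\,
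  (\eta+\alpha)^{g}\,(\zeta+\alpha)^{m_2+u}\,\theta^{p}.
\]
Along this path $H_r$ first falls and then weakly rises, by $h+p$ in total. This
proves~\eqref{eq:plus}.

Let $x^*=(z,q,v,h,u,p)$. We claim that $(x_m^-)^*=(x^*)_m^+$. The left side is a $J$-highest weight
node of $B((s-z)\theta)$. The time spent in each of the directions $\pm\theta$ is constant on a
$J$-component, so this node has the coordinates $p$ and $q$ interchanged. By~\eqref{eq:wJ}, its weight
is
\[
  -w_J\wt(x_m^+)=(q-p+v)\,\theta-(u+v)\,\alpha+m_1\eta+m_2\zeta .
\]
Comparison with~\eqref{eq:wt} shows that $m$ is unchanged and that $u$ and $v$ are interchanged. The
sum of the coordinates then determines $h$, and the claim follows. Applying $*$ to~\eqref{eq:plus}
for $x^*$ gives~\eqref{eq:minus}.
\end{proof}

\section{Affine structure}\label{s:affine}

The rule for the $0$-arrows is stated in Section~\ref{ss:rule} and proved in Section~\ref{ss:real}. We
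apply it to type $E_7^{(1)}$ in Section~\ref{ss:E7}.

\subsection{Affine structures associated to the adjoint node}\label{ss:rule}

Following~\cite{JS}, a \emph{combinatorial affine structure} on $\B_s$ is a set of $0$-arrows that makes
$\B_s$, with its weights taken at level $0$, a regular crystal with index set $\widetilde I$. The KR
module for $(r,s)$ has a crystal pseudobase \cite[Proposition 3.4.5]{KMN2} (see also~\cite{BS}), and
its classical decomposition is~\eqref{eq:decomp} \cite{Cha,Her}. So $B^{r,s}$ is a combinatorial affine
structure on $\B_s$.

\begin{definition}\label{d:T}
For $x=(z,p,u,h,v,q)\in\Omega_l$, put $d=q-p$ and
\[
  A(x)=(A_1,\dots,A_5)=(0,\ \ d,\ \ d+v-h,\ \ d+v-u,\ \ 2d+v-u).
\]
Let $i$ be the smallest index with $A_i=\max A(x)$. Then $Tx$ is the result of applying move $i$ to
$x$, where the moves are
\[
  1\colon[z\to p],\qquad 2\colon[q\to h],\qquad 3\colon[v\to u],\qquad 4\colon[h\to p],\qquad
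  5\colon[q\to z].
\]
\end{definition}

Our main result is the following.

\begin{theorem}\label{t:main}
Let $r$ be the adjoint node in one of the types~\eqref{eq:types}, and let $s\ge1$. Write a node of
$\B_s$ as $b=f_{j_1}\cdots f_{j_N}(x_m^+)$ with $j_1,\dots,j_N\in J$. In every combinatorial affine
structure on $\B_s$, and in particular in $B^{r,s}$, we have
\[
  f_0(b)=f_{j_1}\cdots f_{j_N}\bigl((Tx)_m^+\bigr)
\]
and
\[
  \varphi_0(b)=z+\max A(x),\qquad \varepsilon_0(b)=z+\max A(x)+w(x).
\]
\end{theorem}

Before turning to the proof, we record a consequence and two examples. For analogues of the consequence
in types $A_n^{(1)}$, $C_n^{(1)}$, and $D_{n+1}^{(2)}$, see~\cite{Kod}.

\begin{corollary}
A $0$-arrow of $B^{r,s}$ that starts in $B(k\theta)$ ends in $B(k'\theta)$ with $|k-k'|\le1$. The
inclusion $\B_s\subset\B_{s+1}$ identifies $B^{r,s}$ with a full subgraph of $B^{r,s+1}$, and it raises
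$\varepsilon_0$ and $\varphi_0$ by one.
\end{corollary}

\begin{proof}
Each move changes $z=s-k$ by at most one. The inclusion raises $z$ by one and fixes $m$ and the other
coordinates, and $A(x)$ does not depend on $z$.
\end{proof}

\begin{example}
For $s=1$, the $0$-arrows between $J$-highest weight nodes are
$(-\theta)\to\emptyset\to\theta$ and $(-\alpha)\to(\theta-\alpha)$, where $\emptyset$ is the empty path.
We recover the crystal of~\cite{BFKL}.
\end{example}

\begin{example}
Let $s=4$, $m=(1,0)$, and $x=(0,0,1,0,1,1)$. Then $A(x)=(0,1,2,1,2)$, so move 3 gives
$Tx=(0,0,2,0,0,1)$. Next $A(Tx)=(0,1,1,-1,0)$, so move 2 gives $T^2x=(0,0,2,1,0,0)$. Finally,
$T^3x=\zero$. In each of the five types, $B^{r,4}$ therefore contains the $0$-string
\[
  (-\theta)(-\alpha)\,\eta\,(\theta-\alpha)\ \xrightarrow{\ 0\ }\
  (-\theta)\,\eta\,(\theta-\alpha)^2\ \xrightarrow{\ 0\ }\
  (-\alpha)(\eta+\alpha)(\theta-\alpha)^2 .
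\]
\end{example}

\subsection{Realizations}\label{ss:real}

We now isolate a few properties of the $0$-arrows that do not refer to the type. If $S$ is an injective
partial map on $\Omega_l$, then $Sx$ and $S^{-1}x$ are understood to be $\zero$ where they are
undefined. The coordinates of a tuple $x'$ are written with primes.

\begin{definition}\label{d:real}
A \emph{realization} of an injective partial map $S$ on $\Omega_l$ consists of a disjoint union $D$ of
highest weight crystals of type $A_2$, with colors $0$ and $r$, and two injections $x\mapsto x^+$ and
$x\mapsto x^-$ from $\Omega_l$ to $D$, such that the following hold for all $x$.
\begin{enumerate}
\item[(R1)] $f_0x^\pm=(Sx)^\pm$, $e_0x^\pm=(S^{-1}x)^\pm$, and
$\varepsilon_0(x^\pm)-\varphi_0(x^\pm)=w(x)$.
\item[(R2)] $f_rx^+=(Fx)^+$ and $e_rx^-=(Ex)^-$.
\item[(R3)] If $Sx=x'\ne\zero$, then $n(x')=n(x)$, $p'+h'\ge p+h$, and $q'+h'\le q+h$.
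\end{enumerate}
\end{definition}

\begin{lemma}\label{l:D43}
The map $T$ is an injective partial map on $\Omega_l$. It has a realization in which
$\varphi_0(x^+)=z+\max A(x)$.
\end{lemma}

\begin{proof}
The $D_4^{(3)}$ crystal of level $l$ from~\cite{KMOY} is such a realization. The change of coordinates
is carried out in Appendix~\ref{s:appendix}.
\end{proof}

We need to compare realizations whose $A_2$-components have different highest weights. The next lemma
makes this possible.

\begin{lemma}\label{l:words}
Let $c$ and $c'$ be nodes of two highest weight crystals of type $A_2$. Suppose that some word in
$f_0,f_r$ takes both $c$ and $c'$ to lowest weight nodes. Then any word in $f_0,f_r$ annihilates $c$ if
and only if it annihilates $c'$. Also, it takes $c$ to the lowest weight node if and only if it takes
$c'$ to the lowest weight node. The same holds for words in $e_0,e_r$ and highest weight nodes.
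\end{lemma}

\begin{proof}
By duality it suffices to treat words in $e_0,e_r$. Each highest weight crystal embeds in $B(\infty)$ by
a map that preserves the highest weight node and commutes with the $e_i$, including the value $\zero$
\cite[Theorem 5]{Kas91}. Since the $e_i$ are injective where they are nonzero, the hypothesis implies
that $c$ and $c'$ have the same image.
\end{proof}

\begin{proposition}\label{p:rigid}
If an injective partial map $S$ on $\Omega_l$ has a realization, then $S=T$.
\end{proposition}

\begin{proof}
Let $D$ be a realization of $S$, and let $D'$ be a realization of $T$. Both maps preserve $n(x)$, and by
(R1) both raise $w(x)$ by $2$. We use downward induction on $n(x)$, which is at most $l$. Fix $n$, call
a tuple $y$ \emph{high} if $n(y)>n$, and assume that $S=T$ on high tuples.

\smallskip
\emph{Step 1.} We show that the following hold when $n(x)=n$.
\begin{enumerate}
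\item[(a)] If $X(x)>0$, then $Sx=Tx$. Moreover, $S^{-1}x=\zero$ if and only if $T^{-1}x=\zero$.
\item[(b)] If $Y(x)>0$, then $S^{-1}x=T^{-1}x$. Moreover, $Sx=\zero$ if and only if $Tx=\zero$.
\end{enumerate}

By (R1), (R2), and the induction hypothesis, a word in $f_0,f_r$ acts on $y^+$ in the same way in $D$
and in $D'$ whenever $y$ is high. Suppose that $X(x)>0$, so that $Fx$ is high. Choose a word
$\mathbf f$ that takes $(Fx)^+$ to a lowest weight node of $D$. This node is $x_\circ^+$ for some high
tuple $x_\circ$. Then $\mathbf f f_r$ takes $x^+$ to $x_\circ^+$ in both crystals, and $x_\circ^+$ is
lowest weight in both. By Lemma~\ref{l:words}, $\varphi_0(x^+)$ has the same value in $D$ and $D'$. By
(R1), so does $\varepsilon_0(x^+)$.

It remains to compare $Sx$ and $Tx$ when both are nonzero. By (C2), $f_rf_0x^+\ne\zero$ in $D$. Choose a
word $\mathbf g$ with $\mathbf g f_rf_0x^+=x_\circ^+$ in $D$. By Lemma~\ref{l:words}, the same equation
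holds in $D'$, where it reads $\mathbf g f_r(Tx)^+=x_\circ^+$. Since $FTx$ is high, this last equation
also holds in $D$. Hence $\mathbf g f_r(Sx)^+=\mathbf g f_r(Tx)^+\ne\zero$ in $D$, and so $Sx=Tx$. This
proves (a). The proof of (b) is the same, with $x^-$, $E$, and words in $e_0,e_r$.

\smallskip
\emph{Step 2.} We show that if $n(x)=n$ and $Sx=x'\ne\zero$, then $Tx=x'$. Suppose that $Tx\ne x'$. By
Step~1 we have $X(x)=Y(x')=0$, that is,
\begin{equation}\label{eq:boundary}
  p=0,\qquad h\le u,\qquad q'=0,\qquad h'\le v'.
\end{equation}
Comparing consecutive entries of $A$, we see that move 2 is used only if $h\ge v$, move 3 only if
$h<v$, and move 4 only if $h>u$. In particular, moves 1, 2, and 3 never change $Y$.

We first claim that
\begin{equation}\label{eq:source}
  \text{either}\quad q=0\ \text{ and }\ h\le v,\qquad\text{or}\quad q=1\ \text{ and }\ h=u\le v.
\end{equation}
The first alternative says that $Y(x)=0$, so assume $Y(x)>0$. Then $Tx\ne\zero$ by (b). Also $Y(Tx)=0$,
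since otherwise (b) applied to $Tx$ would give $Sx=Tx$. Move 4 is excluded by~\eqref{eq:boundary}, so $T$
acts on $x$ by move 5. Now $Y(Tx)=0$ gives $q=1$ and $h\le v$, and $A_5>A_3$ gives $h\ge u$. This
proves~\eqref{eq:source}.

Next we claim that
\begin{equation}\label{eq:target}
  \text{either}\quad p'=0\ \text{ and }\ h'\le u',\qquad\text{or}\quad p'=1\ \text{ and }\ h'=v'\le u'.
\end{equation}
The first alternative says that $X(x')=0$, so assume $X(x')>0$. Then $y=T^{-1}x'\neq\zero$ by (a). Also
$X(y)=0$, since otherwise (a) would give $Sy=x'$ and hence $y=x$. Consider the move that takes $y$ to
$x'$. Move 4 requires $X(y)>0$, moves 3 and 5 would give $X(x')=0$, and move 2 would give $h'>v'$. So it
is move 1, and $y=(z'+1,0,u',h',v',0)$. Thus $p'=1$ and $h'\le u'$, and the inequality $A_1\ge A_3$ for
$y$ gives $h'\ge v'$. This proves~\eqref{eq:target}.

The equations $w(x')=w(x)+2$ and $n(x')=n(x)$ give
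\[
  u'-u=v-v'=1-q-p'.
\]
There are four cases. In each of them we use \eqref{eq:boundary}--\eqref{eq:target}.
\begin{itemize}
\item Let $q=p'=0$. Then $h'=h$ by (R3), so $x'=[v\to u]x$ and $h\le v-1$. Since $h\le u$, the first
maximum of $A(x)=(0,0,v-h,v-u,v-u)$ is $A_3$. Hence $Tx=x'$.
\item Let $q=1$ and $p'=0$. By (R3), $h\le h'\le u'=u=h$, so $x'=[q\to z]x$. The only maximum of
$A(x)=(0,1,1+v-h,1+v-h,2+v-h)$ is $A_5$. Hence $Tx=x'$.
\item Let $q=0$ and $p'=1$. By (R3), $h\ge h'=v'=v\ge h$, so $x'=[z\to p]x$. Since $v=h\le u$, the first
maximum of $A(x)=(0,0,0,v-u,v-u)$ is $A_1$. Hence $Tx=x'$.
\item Let $q=p'=1$. Then $w(x)\le-2$ and $w(x')\ge2$, which is impossible.
\end{itemize}
Each case gives a contradiction, which completes Step 2.

\smallskip
\emph{Step 3.} By (R1), every $S$-string and every $T$-string contains exactly one tuple with
$w\in\{0,1\}$. So $S$ and $T$ have the same number of strings on the finite set $\{x: n(x)=n\}$, and
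therefore the same number of arrows. By Step 2, they agree on this set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take any combinatorial affine structure on $\B_s$. Fix $m$, and let $l=s-m_1-2m_2$. By (C1), $e_0$ and
$f_0$ send each $J$-component either to $\zero$ or isomorphically onto a $J$-component. They change
weights by $\pm\theta$. Since $\theta,\alpha,\eta,\zeta$ are linearly independent,
Proposition~\ref{p:hw} and~\eqref{eq:wt} show that they preserve $m$ and $n(x)$. So there is an
injective partial map $S$ on $\Omega_l$ for which (R1) holds with $x^\pm=x_m^\pm$. Property (R2) is part
of Lemma~\ref{l:operators}.

To check (R3), let $Sx=x'\ne\zero$ and $n=n(x)=n(x')$. By (C1),
\[
  f_0\bigl(f_{r'}^{\,n}x_m^+\bigr)=f_{r'}^{\,n}(x')_m^+
  \qquad\text{and}\qquad
  f_0\bigl(e_{r'}^{\,n}x_m^-\bigr)=e_{r'}^{\,n}(x')_m^- .
\]
By (C2), the first of these arrows weakly raises $\varphi_r$ and the second weakly lowers
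$\varepsilon_r$. Lemma~\ref{l:operators} turns these statements into $p'+h'\ge p+h$ and
$q'+h'\le q+h$.

Thus the $\{0,r\}$-arrows of $\B_s$ form a realization of $S$, and $S=T$ by
Proposition~\ref{p:rigid}. The formulas for $\varphi_0$ and $\varepsilon_0$ at $x_m^+$ follow from
Lemma~\ref{l:D43} and (R1). By (C1), all three formulas extend to the $J$-component of $x_m^+$.
\end{proof}

\subsection{The conjecture for $E_7$}\label{ss:E7}

In type $E_7^{(1)}$, let $\dot\sigma$ be the diagram automorphism $0\leftrightarrow7$,
$1\leftrightarrow6$, $3\leftrightarrow5$. Put $L(b)=\wt_1(b)+\wt_2(b)+\wt_6(b)$. By
\cite[Section 3.5]{JS}, an $I\setminus\{7\}$-highest weight node $b\in B(k\theta)$ is determined by $k$
and $(\wt_1(b),\wt_2(b),\wt_6(b))$, and it satisfies
\begin{equation}\label{eq:JS}
  k=\varphi_7(b)+L(b).
\end{equation}
Jones and Schilling define $\sigma(b)$ to be the $I\setminus\{7\}$-highest weight node of
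$B((s-k+L(b))\theta)$ with $\wt_{\dot\sigma(i)}(\sigma(b))=\wt_i(b)$ for $i=1,2,6$. The map is extended
to $\B_s$ by $\sigma f_i=f_{\dot\sigma(i)}\sigma$ for $1\le i\le6$. The following statement is
\cite[Conjecture 3.26]{JS}, where $\sigma$ is denoted by $p$ and the cases $s\le2$ are verified.

\begin{theorem}\label{t:E7}
For every $s\ge1$, the operator $\sigma f_7\sigma$ is the operator $f_0$ of the KR crystal $B^{1,s}$ of
type $E_7^{(1)}$. In particular, it commutes with $f_7$ and defines a combinatorial affine structure on
$\B_s$.
\end{theorem}

\begin{proof}
Relabel the arrows of $B^{1,s}$ by $\dot\sigma$. The result is the crystal of a module, namely the twist
of the KR module by $\dot\sigma$. Its weights are the images of the original weights under an
automorphism of the root system $E_7$. Every such automorphism lies in $W$, so the character and the
classical decomposition are unchanged. By the uniqueness in Theorem~\ref{t:main}, there is a bijection
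$\tau$ of $B^{1,s}$ with $\tau f_i=f_{\dot\sigma(i)}\tau$ for all $i\in\widetilde I$. The classical
components are pairwise nonisomorphic, so the automorphism $\tau^2$ is the identity. Hence
$f_0=\tau f_7\tau$, and it suffices to prove $\tau(b)=\sigma(b)$ for every $I\setminus\{7\}$-highest
weight node $b\in B(k\theta)$.

We claim that $\varphi_0(b)=s-k$. The first direction of $b$, if there is one, is
$I\setminus\{7\}$-dominant. So it is $-\alpha_7$, the highest root of $E_6$, or $\theta$. In each of
these roots the coefficient of $\alpha=\alpha_1$ is nonnegative. The same is then true of all later
directions, and the operators $e_j$ with $j\in J$ preserve this property. Thus the $J$-highest weight
node $x_m^+$ in the $J$-component of $b$ uses neither $-\theta$ nor $-\alpha$. By~\eqref{eq:path} we
have $q=v=h=0$. So $\max A(x)=0$, and Theorem~\ref{t:main} gives $\varphi_0(b)=z=s-k$.

The node $\tau(b)$ is $I\setminus\{7\}$-highest weight, it has
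$\wt_{\dot\sigma(i)}(\tau(b))=\wt_i(b)$ for all $i$, and $\varphi_7(\tau(b))=\varphi_0(b)=s-k$.
By~\eqref{eq:JS}, it lies in $B((s-k+L(b))\theta)$. Therefore $\tau(b)=\sigma(b)$.
\end{proof}

\section{Perfectness}\label{s:perfect}

For an affine weight $\lambda=\sum_{i\in\widetilde I}\lambda_i\Lambda_i$, put
$\bar\lambda=\sum_{i\in I}\lambda_i\omega_i$. The level of $\lambda$ is
$\lambda_0+\inner{\bar\lambda}{\theta^\vee}$. For a node $b$, let
$\varepsilon(b)=\sum_{i\in\widetilde I}\varepsilon_i(b)\Lambda_i$ and
$\varphi(b)=\sum_{i\in\widetilde I}\varphi_i(b)\Lambda_i$, with classical parts $\beps(b)$ and
$\bphi(b)$. The weights $\varepsilon(b)$ and $\varphi(b)$ have the same level, which we denote by
$\lev(b)$.

\begin{definition}[\cite{KMN1}]
A crystal $B$ is \emph{perfect of level $s$} if the following hold.
\begin{enumerate}
\item[(P1)] $B\otimes B$ is connected.
\item[(P2)] There is a weight $\nu$ that occurs exactly once in $B$, and all weights of $B$ lie in
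$\nu-\sum_{i\in I}\Z_{\ge0}\alpha_i$.
\item[(P3)] $B$ comes from a crystal pseudobase of a finite-dimensional module.
\item[(P4)] $\lev(b)\ge s$ for all $b\in B$.
\item[(P5)] The maps $\varepsilon$ and $\varphi$ are bijections from $\{b\in B:\lev(b)=s\}$ to the set of
dominant weights of level $s$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{t:perfect}
Let $r$ be the adjoint node in one of the types~\eqref{eq:types}, and let $s\ge1$. Then $B^{r,s}$ is
perfect of level $s$. More precisely, let $\lambda$ be dominant of level $s$ and put $k=s-\lambda_0$.
For $0\le t\le k$, let $\xi_\lambda(t)$ be the dominant element of the orbit $W(\bar\lambda-t\theta)$.
Then $b_\lambda(t)=\xi_\lambda(t)-\bar\lambda$ is a path in $B(k\theta)$, and
$\varepsilon(b_\lambda)=\varphi(b_\lambda)=\lambda$.
\end{theorem}

Folding a path into the dominant chamber in this way is the idea behind Littelmann's proof of the
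Parthasarathy--Ranga Rao--Varadarajan (PRV) conjecture~\cite{Lit94}.

\begin{corollary}
Every affine type has a perfect crystal of every level $s\ge1$. In the types~\eqref{eq:types}, each
affine highest weight crystal $B(\lambda)$ of level $s$ satisfies
$B(\lambda)\cong B(\lambda)\otimes B^{r,s}$, in Kashiwara's convention for tensor products. It
therefore has a path realization with constant ground state $\cdots\otimes b_\lambda\otimes b_\lambda$.
\end{corollary}

\begin{proof}
The types outside~\eqref{eq:types} are covered by~\cite{KMN2,Yam,KMOY}. The remaining statements follow
from Theorem~\ref{t:perfect} and the path realization of~\cite{KMN1}.
\end{proof}

We will use the tensor product rule in the following form. For dominant weights $\lambda',\mu',\nu$ of a
semisimple Lie algebra, $V(\mu')$ occurs in $V(\lambda')\otimes V(\nu)$ if and only if some
$b\in B(\nu)$ has weight $\mu'-\lambda'$ and satisfies
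$\varepsilon_i(b)\le\inner{\lambda'}{\alpha_i^\vee}$ for all $i$. The proof of Theorem~\ref{t:perfect}
rests on the next inequality.

\begin{lemma}\label{l:ineq}
If $b\in B(k\theta)$ lies in the $J$-component of $x_m^+$, then
\[
  \inner{\beps(b)+\bphi(b)}{\theta^\vee}\ \ge\ 2k+|h-u|+|h-v| .
\]
\end{lemma}

\begin{proof}
We work with the semisimple Lie algebra of type $J$. Let $\nu$, $\lambda'$, and $\mu'$ be the
restrictions of $\wt(x_m^+)$, $\beps(b)$, and $\bphi(b)$. The node $b$ shows that $V(\mu')$ occurs in
$V(\lambda')\otimes V(\nu)$. Hence $V(\nu)$ occurs in $V(\lambda')^*\otimes V(\mu')$, and
$\mu'-w_J\lambda'-\nu$ is a nonnegative combination of the $\alpha_j$ with $j\in J$.

Let $\chi=\theta^\vee-2\alpha^\vee=\sum_{j\in J}a_j^\vee\alpha_j^\vee$. We have
$\inner{\alpha_j}{\chi}\ge0$ for $j\in J$, and $w_J\chi=-\chi$ by~\eqref{eq:wJ}. The values of $\chi$ on
$\theta,-\alpha,\eta,\zeta$ are $0,3,2,4$. Pairing with $\chi$ and using~\eqref{eq:wt}, we find
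\[
  \sum_{j\in J}a_j^\vee\bigl(\varepsilon_j(b)+\varphi_j(b)\bigr)\ \ge\ 3(u+v)+2m_1+4m_2 .
\]
By (C1), (C2), and Lemma~\ref{l:operators}, we also have $\varphi_r(b)\ge\varphi_r(x_m^+)=X(x)$ and
$\varepsilon_r(b)\ge\varepsilon_r(x_m^-)=Y(x)$. Since $a_r^\vee=2$ and $k=p+u+h+v+q+m_1+2m_2$, it
follows that
\[
  \inner{\beps(b)+\bphi(b)}{\theta^\vee}-2k\ \ge\ u+v-2h+2(h-u)_++2(h-v)_+=|h-u|+|h-v| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perfect}]
Property (P3) was recalled in Section~\ref{ss:rule}, and (P2) holds with $\nu=s\theta$.

For (P1) we use simple crystals (\cite[Section 1]{AK}, \cite[Section 4]{Kas02}). A node is
\emph{extremal} if every node in its orbit under the affine Weyl group is at an end of each of its
$i$-strings. A finite regular crystal is \emph{simple} if there is a weight $\nu$ that occurs exactly
once, such that all extremal nodes have weights in $W\nu$. Simple crystals are connected, and tensor
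products of simple crystals are simple. Now an extremal node of $B^{r,s}$ is $W$-conjugate to one of
dominant weight. That node is $I$-highest weight, so it is a path $\theta^k$. By Theorem~\ref{t:main},
this path has $\varphi_0=s-k$ and $\varepsilon_0=s+k>0$. Extremality forces $k=s$. Hence $B^{r,s}$ is
simple, and (P1) follows.

For (P4), let $b\in B(k\theta)$ lie in the $J$-component of $x_m^+$. Since $A_1=0$ and $A_5=-w(x)$,
Theorem~\ref{t:main} shows that $\varphi_0(b)$ and $\varepsilon_0(b)$ are both at least $z=s-k$.
Together with Lemma~\ref{l:ineq}, this gives
\begin{equation}\label{eq:level}
  2\,\lev(b)=\varepsilon_0(b)+\varphi_0(b)+\inner{\beps(b)+\bphi(b)}{\theta^\vee}\ \ge\ 2(s-k)+2k=2s .
\end{equation}

For (P5), fix a dominant weight $\lambda$ of level $s$, and let
$k=s-\lambda_0=\inner{\bar\lambda}{\theta^\vee}$. We first find a node $b$ with
$\varepsilon(b)=\varphi(b)=\lambda$. The PRV theorem~\cite{Kum,Mat} states that for every $w\in W$, the
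irreducible module with extremal weight $\lambda'+w\nu$ occurs in $V(\lambda')\otimes V(\nu)$. Since
$\bar\lambda-k\theta=s_\theta\bar\lambda$, the module $V(\bar\lambda)$ occurs in
$V(\bar\lambda)\otimes V(k\theta)$. So there is a node $b\in B(k\theta)$ of weight $0$ with
$\varepsilon_i(b)=\varphi_i(b)\le\lambda_i$ for all $i\in I$. For this node, the left side in
Lemma~\ref{l:ineq} is at most $2k$. As all $a_i^\vee$ are positive, the lemma forces
$\beps(b)=\bphi(b)=\bar\lambda$ and $h=u=v$. From $w(x)=0$ we then get $p=q$. So all entries of $A(x)$
vanish, and $\varepsilon_0(b)=\varphi_0(b)=s-k=\lambda_0$.

Now let $b$ be any node with $\varepsilon(b)=\lambda$. We show that $b=b_\lambda$. Equality holds
in~\eqref{eq:level}. Hence $b$ lies in $B(k\theta)$ for $k=s-\lambda_0$, and
$\inner{\beps(b)+\bphi(b)}{\theta^\vee}=2k$. Write $b=\delta_1^{c_1}\cdots\delta_N^{c_N}$, and put
$t_0=0$, $\delta_0=-\theta$, and $\delta_{N+1}=\theta$. The path $\xi(t)=\bar\lambda+b(t)$ stays in the
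dominant chamber and runs from $\beps(b)$ to $\bphi(b)$. Summation by parts gives
\[
  \sum_{j=0}^N\inner{\xi(t_j)}{\delta_{j+1}^\vee-\delta_j^\vee}
  =\inner{\xi(0)+\xi(k)}{\theta^\vee}-\sum_{j=1}^N c_j\inner{\delta_j}{\delta_j^\vee}=2k-2k=0 .
\]
For each $j$, choose a chain of relations $\gamma\prec s_\kappa\gamma$ from $\delta_j$ to
$\delta_{j+1}$. All elements of $R$ have the same length, so $\delta_{j+1}^\vee-\delta_j^\vee$ is a
combination, with positive coefficients, of the positive coroots $\kappa^\vee$ in this chain. Since
every $\xi(t_j)$ is dominant and the sum vanishes, each of these $\kappa^\vee$ vanishes on $\xi(t_j)$.
Therefore $\delta_{j+1}=w_j\delta_j$ for some $w_j\in W$ that fixes $\xi(t_j)$. By induction on $j$,
\[
  \xi(t)=w_j\cdots w_0(\bar\lambda-t\theta)\qquad\text{for } t_j\le t\le t_{j+1}.
\]
As $\xi(t)$ is dominant, we conclude that $\xi=\xi_\lambda$ and $b=b_\lambda$.

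Thus the nodes with $\lev(b)=s$ are exactly the $b_\lambda$, and they satisfy
$\varepsilon(b_\lambda)=\varphi(b_\lambda)=\lambda$. This proves (P5).
\end{proof}

\section{Outlook}\label{s:outlook}

In type $D_4^{(3)}$, the adjoint crystals form a coherent family, which leads to a path realization of
$B(\infty)$~\cite{KMOY}. We expect the same in the types~\eqref{eq:types}, but we have not proved it.
Theorem~\ref{t:main} gives the embedding $B^{r,s}\to B^{r,s+1}$ that adds $\Lambda_0$ to $\varepsilon$
and $\varphi$. What is missing is a compatible embedding for each $\Lambda_i$ with $i\in I$.

KR crystals are known to exist at several further nodes, including all nodes of
$E_6^{(1)}$~\cite{BS,NS}. Our method does not apply to them as it stands, since
Proposition~\ref{p:hw} depends on the directions of the paths being roots. In particular, we do not
obtain models for the nodes $3$, $4$, and $5$ of $E_6^{(1)}$, which were also asked for in~\cite{JS}.

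\appendix
\section{}\label{s:appendix}

We prove Lemma~\ref{l:D43}. For $l=0$ the crystal with one node is a realization, so let $l\ge1$. The
following facts are taken from \cite[Theorem 1.2, Section 4]{KMOY}. The $D_4^{(3)}$ crystal $B_l$ has
colors $0,1,2$, where $\{0,1\}$ is of type $A_2$ and $0$ is not adjacent to $2$. It is the crystal of a
finite-dimensional module, so it is regular. Its nodes are the tuples
$b=(x_1,x_2,x_3,\bar x_3,\bar x_2,\bar x_1)\in\Z_{\ge0}^6$ with $x_3\equiv\bar x_3\pmod 2$ and
\[
  |b|:=x_1+x_2+\tfrac12(x_3+\bar x_3)+\bar x_2+\bar x_1\le l .
\]
In the formulas below we list only the entries that change, and a result outside $B_l$ means $\zero$.
We have $\varepsilon_2(b)=\bar x_2+\frac12(x_3-\bar x_3)_+$ and
$\varphi_2(b)=x_2+\frac12(\bar x_3-x_3)_+$, and
\begin{align*}
f_1b&=\begin{cases}
 (x_1-1,\ x_2+1)&\text{if }(\bar x_2-\bar x_3)_+\le x_2-x_3,\\
 (x_3-1,\ \bar x_3+1)&\text{if }\bar x_2-\bar x_3\le0<x_3-x_2,\\
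 (\bar x_2-1,\ \bar x_1+1)&\text{if }\bar x_2-\bar x_3>(x_2-x_3)_+,
\end{cases}\\
e_1b&=\begin{cases}
 (\bar x_2+1,\ \bar x_1-1)&\text{if }\bar x_2-\bar x_3\ge(x_2-x_3)_+,\\
 (x_3+1,\ \bar x_3-1)&\text{if }\bar x_2-\bar x_3<0\le x_3-x_2,\\
 (x_1+1,\ x_2-1)&\text{if }(\bar x_2-\bar x_3)_+<x_2-x_3,
\end{cases}\\
f_2b&=\begin{cases}
 (x_2-1,\ x_3+2)&\text{if }\bar x_3\le x_3,\\
 (\bar x_3-2,\ \bar x_2+1)&\text{if }\bar x_3>x_3.
\end{cases}
\end{align*}
Put $z_1=\bar x_1-x_1$, $z_2=\bar x_2-\bar x_3$, $z_3=x_3-x_2$, $z_4=\frac12(\bar x_3-x_3)$, and
\[
  \mathcal A=(0,\ z_1,\ z_1+z_2,\ z_1+z_2+3z_4,\ z_1+z_2+z_3+3z_4,\ 2z_1+z_2+z_3+3z_4).
\]
If $i$ is the smallest index with $\mathcal A_i=\max\mathcal A$, then $f_0$ makes the $i$th of the changes
\begin{gather*}
 (x_1+1),\qquad (x_3+1,\ \bar x_3+1,\ \bar x_1-1),\qquad (x_3+2,\ \bar x_2-1),\\
 (x_2+1,\ \bar x_3-2),\qquad (x_1+1,\ x_3-1,\ \bar x_3-1),\qquad (\bar x_1-1).
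\end{gather*}
Finally, $\varphi_0(b)=l-|b|+\max\mathcal A$ and $\varepsilon_0(b)=\varphi_0(b)-\mathcal A_6$.

We take $D=B_l$, with the color $1$ in the role of $r$. For $x=(z,p,u,h,v,q)\in\Omega_l$, set
\[
  x^+=(p,\ u,\ h,\ h+2v,\ 0,\ q),\qquad x^-=f_2^{\,u+v}x^+=(p,\ 0,\ h+2u,\ h,\ v,\ q).
\]
Then $|x^\pm|=l-z$. The nodes $x^+$ are exactly the nodes with $\varepsilon_2=0$, and $x^-$ is the other
end of the $2$-string through $x^+$. At $x^+$ we have $(z_1,z_2,z_3,z_4)=(d,-h-2v,h-u,v)$ with $d=q-p$,
so
\[
  \mathcal A=(0,\ d,\ d-h-2v,\ d+v-h,\ d+v-u,\ 2d+v-u).
\]
The third entry never exceeds the second, so it is never the first maximum. Deleting it leaves $A(x)$,
and the other five changes are the five moves of Definition~\ref{d:T}. Hence $f_0x^+=(Tx)^+$, which
shows that $T$ is injective. We also get $\varphi_0(x^+)=z+\max A(x)$ and
$\varepsilon_0(x^+)-\varphi_0(x^+)=w(x)$. The rest of (R1) follows from (C1) for the colors $0$ and $2$.

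At $x^+$ we have $\bar x_2-\bar x_3\le0$. So $f_1$ acts by its first case if $h\le u$ and by its second
case if $h>u$, and in both cases $f_1x^+=(Fx)^+$. At $x^-$ we have $x_2-x_3\le0$. So $e_1$ acts by its
first case if $h\le v$ and by its second case if $h>v$, and in both cases $e_1x^-=(Ex)^-$. This is (R2).
Each of the five moves preserves $u+v$, weakly raises $p+h$, and weakly lowers $q+h$, which is (R3).
\qed

\begin{thebibliography}{KMOY07}

\bibitem[ABS90]{ABS}
H.~Azad, M.~Barry, and G.~Seitz.
\newblock On the structure of parabolic subgroups.
\newblock {\em Comm. Algebra}, 18(2):551--562, 1990.

\bibitem[AK97]{AK}
T.~Akasaka and M.~Kashiwara.
\newblock Finite-dimensional representations of quantum affine algebras.
\newblock {\em Publ. Res. Inst. Math. Sci.}, 33(5):839--867, 1997.

\bibitem[BFKL06]{BFKL}
G.~Benkart, I.~Frenkel, S.-J. Kang, and H.~Lee.
\newblock Level 1 perfect crystals and path realizations of basic representations at $q=0$.
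\newblock {\em Int. Math. Res. Not.}, Art. ID 10312, 2006.

\bibitem[BS19a]{BS7}
R.~Biswal and T.~Scrimshaw.
\newblock Kirillov--Reshetikhin crystals $B^{7,s}$ for type $E_7^{(1)}$.
\newblock {\tt arXiv:1901.00182}, 2019.

\bibitem[BS19b]{BS}
R.~Biswal and T.~Scrimshaw.
\newblock Existence of Kirillov--Reshetikhin crystals for multiplicity free nodes.
\newblock {\tt arXiv:1902.00769}, 2019.

\bibitem[Cha01]{Cha}
V.~Chari.
\newblock On the fermionic formula and the Kirillov--Reshetikhin conjecture.
\newblock {\em Int. Math. Res. Not.}, (12):629--654, 2001.

\bibitem[FOS08]{FOS10}
G.~Fourier, M.~Okado, and A.~Schilling.
\newblock Perfectness of Kirillov--Reshetikhin crystals for nonexceptional types.
\newblock {\tt arXiv:0811.1604}, 2008.

\bibitem[FOS09]{FOS09}
G.~Fourier, M.~Okado, and A.~Schilling.
\newblock Kirillov--Reshetikhin crystals for nonexceptional types.
\newblock {\em Adv. Math.}, 222:1080--1116, 2009.

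\bibitem[Her10]{Her}
D.~Hernandez.
\newblock Kirillov--Reshetikhin conjecture: the general case.
\newblock {\em Int. Math. Res. Not.}, (1):149--193, 2010.

\bibitem[Hir21]{Hir}
T.~Hiroshima.
\newblock Perfectness of Kirillov--Reshetikhin crystals $B^{r,s}$ for types $E_6^{(1)}$ and $E_7^{(1)}$
with a minuscule node $r$.
\newblock {\tt arXiv:2107.08614}, 2021.

\bibitem[HKO+02]{HKOTT}
G.~Hatayama, A.~Kuniba, M.~Okado, T.~Takagi, and Z.~Tsuboi.
\newblock Paths, crystals and fermionic formulae.
\newblock In {\em MathPhys odyssey, 2001}, Prog. Math. Phys. 23, pages 205--272. Birkh\"auser, 2002.

\bibitem[HN06]{HN}
D.~Hernandez and H.~Nakajima.
\newblock Level 0 monomial crystals.
\newblock {\em Nagoya Math. J.}, 184:85--153, 2006.

\bibitem[Jan21]{Jang}
I.-S. Jang.
\newblock A combinatorial realization of Kirillov--Reshetikhin crystals for type E arising from
translations.
\newblock {\tt arXiv:2103.11510}, 2021.

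\bibitem[JaS26]{JaS}
I.-S. Jang and T.~Scrimshaw.
\newblock Special Kirillov--Reshetikhin crystals.
\newblock {\tt arXiv:2608.27949}, 2026.

\bibitem[JS10]{JS}
B.~Jones and A.~Schilling.
\newblock Affine structures and a tableau model for $E_6$ crystals.
\newblock {\em J. Algebra}, 324(9):2512--2542, 2010.

\bibitem[Kas91]{Kas91}
M.~Kashiwara.
\newblock On crystal bases of the $q$-analogue of universal enveloping algebras.
\newblock {\em Duke Math. J.}, 63(2):465--516, 1991.

\bibitem[Kas96]{Kas96}
M.~Kashiwara.
\newblock Similarity of crystal bases.
\newblock {\em Contemp. Math.}, 194:177--186, 1996.

\bibitem[Kas02]{Kas02}
M.~Kashiwara.
\newblock On level-zero representations of quantized affine algebras.
\newblock {\em Duke Math. J.}, 112(1):117--175, 2002.

\bibitem[KKM+92a]{KMN1}
S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima, and A.~Nakayashiki.
\newblock Affine crystals and vertex models.
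\newblock {\em Internat. J. Modern Phys. A}, 7(Suppl. 1A):449--484, 1992.

\bibitem[KKM+92b]{KMN2}
S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima, and A.~Nakayashiki.
\newblock Perfect crystals of quantum affine Lie algebras.
\newblock {\em Duke Math. J.}, 68(3):499--607, 1992.

\bibitem[KMOY07]{KMOY}
M.~Kashiwara, K.~C. Misra, M.~Okado, and D.~Yamada.
\newblock Perfect crystals for $U_q(D_4^{(3)})$.
\newblock {\em J. Algebra}, 317(1):392--423, 2007.

\bibitem[Kod08]{Kod}
R.~Kodera.
\newblock A generalization of adjoint crystals for the quantized affine algebras of type $A_n^{(1)}$,
$C_n^{(1)}$ and $D_{n+1}^{(2)}$.
\newblock {\tt arXiv:0802.3964}, 2008.

\bibitem[Kum88]{Kum}
S.~Kumar.
\newblock Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture.
\newblock {\em Invent. Math.}, 93(1):117--130, 1988.

\bibitem[Lit94]{Lit94}
P.~Littelmann.
\newblock A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras.
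\newblock {\em Invent. Math.}, 116:329--346, 1994.

\bibitem[Lit95]{Lit95}
P.~Littelmann.
\newblock Paths and root operators in representation theory.
\newblock {\em Ann. of Math. (2)}, 142(3):499--525, 1995.

\bibitem[LNS+14]{LNSSS}
C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, and M.~Shimozono.
\newblock A uniform model for Kirillov--Reshetikhin crystals II. Alcove model, path model, and $P=X$.
\newblock {\tt arXiv:1402.2203}, 2014.

\bibitem[Mat89]{Mat}
O.~Mathieu.
\newblock Construction d'un groupe de Kac--Moody et applications.
\newblock {\em Compositio Math.}, 69(1):37--60, 1989.

\bibitem[NS19]{NS}
K.~Naoi and T.~Scrimshaw.
\newblock Existence of Kirillov--Reshetikhin crystals for near adjoint nodes in exceptional types.
\newblock {\tt arXiv:1903.11681}, 2019.

\bibitem[Sch08]{Sch}
A.~Schilling.
\newblock Combinatorial structure of Kirillov--Reshetikhin crystals of type $D_n^{(1)}$, $B_n^{(1)}$,
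$A_{2n-1}^{(2)}$.
\newblock {\em J. Algebra}, 319(7):2938--2962, 2008.

\bibitem[Ste03]{Ste}
J.~R. Stembridge.
\newblock A local characterization of simply-laced crystals.
\newblock {\em Trans. Amer. Math. Soc.}, 355(12):4807--4823, 2003.

\bibitem[Yam98]{Yam}
S.~Yamane.
\newblock Perfect crystals of $U_q(G_2^{(1)})$.
\newblock {\em J. Algebra}, 210(2):440--486, 1998.

\end{thebibliography}

\end{document}
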